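\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{{\mathbb{Z}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}

\begin{document}
\title{Savage surfaces from one cyclic cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Troncoso and Urz\'ua proved that, for every nonsingular complex projective surface $Y$, the minimal surfaces of general type with the same fundamental group as $Y$ have Chern slopes dense in $[1,3]$. We give a short proof which uses neither the surfaces of Roulleau and Urz\'ua nor lef line bundles.
\end{abstract}

\maketitle

%----------------------------------------------------------------
\section{Introduction}

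Many groups occur as fundamental groups of nonsingular complex projective surfaces, among them all finite groups \cite{S58}. On the other hand, the Chern slope $c_1^2/c_2$ of a minimal surface of general type is at most $3$, and the value $3$ is attained only by ball quotients, whose fundamental groups are very special (cf.\ \cite{BHPV04}). So one asks: \textit{How much does the fundamental group restrict the slope?}

For the trivial group, Persson \cite{P81} obtained density of slopes in $[1/5,2]$. Whether one can approach $3$ was a long-standing problem, until Roulleau and Urz\'ua \cite{RU15} proved density in $[1,3]$. Troncoso and Urz\'ua extended this to all groups \cite[Theorem 1.1]{TU23}. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[Troncoso--Urz\'ua]\label{main}
Let $Y$ be any nonsingular complex projective surface. Every point of $[1,3]$ is a limit of slopes $c_1^2(S)/c_2(S)$ of minimal nonsingular projective surfaces of general type $S$ with $\pi_1(S)\simeq\pi_1(Y)$.
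\end{theorem}

The proof in \cite{TU23} has two layers. The first is the construction in \cite{RU15} of simply connected minimal surfaces $X_p$, with the computation of their invariants. The second cuts a surface out of $X_p\times Y$, as in \cite[Section 1]{Cat00}. To preserve the slope it uses a line bundle which is not ample. For this reason it needs the lef line bundles of de Cataldo and Migliorini \cite{CM02}, and the Lefschetz theorem of Goresky and MacPherson \cite{GM88}. Recently Falla Luza \cite{F26} enlarged the interval to $[1/2,3]$, with ample canonical class on $[1/2,2]$. He uses the same product construction, and he quotes Theorem \ref{main} for the slopes above $2$.

Our idea is to cut first and to cover afterwards. We fix one Kummer surface $X$, and we take a complete intersection $W\subset X\times Y$ of very ample divisors in $|H|$ and $|mH|$. Then $\pi_1(W)\simeq\pi_1(Y)$, and the slope of $W$ tends to $1$ as $m$ grows. The surface $X$ carries arrangements of $4N$ elliptic curves which have only $4$-points. We pull one of them back to $W$, blow up its $4$-points, and take a cyclic cover $S$ of degree $p$ branched along the arrangement and one extra curve. The extra curve is too small to affect the limit slope. But it makes the branch locus support an ample divisor, and this forces $\pi_1(S)\simeq\pi_1(W)$. As $N/m$ goes from $0$ to $\infty$, the limit slope of $S$ goes from $1$ to $3-4/p^2$.

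Only classical results are quoted in the proof: the theorems of Bertini and Lefschetz, the simple connectedness of a Kummer surface, and the local structure of cyclic covers. In particular, the simply connected case is reproved and not assumed. The singularities of the cover affect only the error terms, so no Dedekind sums appear. Ruled surfaces $Y$ need no separate treatment.

Several ingredients are borrowed. The arrangements are translates of those of Hirzebruch \cite{Hi84}, taken modulo $\pm1$. From \cite{RU15} come the ideas of moving Hirzebruch's arrangements to a simply connected quotient, of using the multiplicities $1,1,p-1,p-1$ to keep the exceptional curves out of the branch locus, and of adding general curves to that locus to control $\pi_1$. (There the quotient has order $3$, and it creates $3$-points, which ours avoids.) The use of $X\times Y$ comes from \cite{Cat00,TU23}.

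At the end we recover the interval $[1/2,3]$ in a few lines, and we observe that no larger interval works for all groups.

%----------------------------------------------------------------
\section{Cyclic covers and a Lefschetz type theorem}\label{covers}

We work over $\C$, and $e(\cdot)$ is the topological Euler characteristic. We use the Lefschetz hyperplane theorem in the form \cite[Theorem 7.4]{M63}, applied to a very ample multiple of the divisor.

\begin{theorem}[Lefschetz]\label{lef}
Let $V$ be a projective variety of dimension $d\geq2$, and let $R$ be the support of an effective ample Cartier divisor. Assume that $V\setminus R$ is nonsingular. Then $R$ is connected, and $\pi_1(R)\to\pi_1(V)$ is surjective. It is bijective if $d\geq3$.
\end{theorem}

We recall the construction of root covers (see \cite[\S3]{EV92} and \cite[I.17, III.5]{BHPV04}). Let $p$ be a prime, and put $\theta:=1-1/p$. Let $U$ be a nonsingular projective surface, and let $B=\sum B_j\neq0$ be a simple normal crossing curve on $U$. Assume that
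$$\sum\nu_jB_j\ \text{ is divisible by $p$ in }\operatorname{Pic}(U),\qquad\text{where }\nu_j\in\{1,p-1\}.$$
Extracting a $p$-th root of this divisor and normalizing, we obtain a normal projective surface $V$ with an automorphism $g$ of order $p$, and a quotient map $f\colon V\to V/\langle g\rangle=U$. The group $\langle g\rangle$ fixes $R:=f^{-1}(B)$ pointwise and acts freely on $V\setminus R$.

The surface $V$ is singular only over the nodes of $B$, where it is locally the normalization of $z^p=uv$ or of $z^p=uv^{p-1}$. The minimal resolution $S\to V$ replaces such a point by a chain of $p-1$ rational $(-2)$-curves, or by one nonsingular rational $(-p)$-curve, respectively. We call $S$ the \textit{resolved cover}.

\begin{lemma}\label{chern}
If $B$ has $\delta$ nodes, then $c_1^2(S)$ and $c_2(S)$ differ by at most $p\delta$ from
$$p\,(K_U+\theta B)^2\qquad\text{and}\qquad p\,\big(c_2(U)-\theta\,e(B)\big)$$
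respectively.
\end{lemma}

\begin{proof}
These two numbers are $K_V^2$ and $e(V)$, by the Hurwitz formula and the additivity of $e$. Resolving one singularity lowers $K^2$ by $0$ or $(p-2)^2/p$, and raises $e$ by $p-1$ or $1$.
\end{proof}

The next statement is known when $B$ is nonsingular; see \cite{Co81} and \cite[Proposition 1]{KK14}, and see \cite{PT95} for abelian covers. We need it for reducible $B$. The argument is in the spirit of Armstrong's description of the fundamental group of an orbit space \cite{A68}.

\begin{proposition}\label{pi}
If $B$ is the support of an effective ample divisor, then $\pi_1(S)\simeq\pi_1(U)$.
\end{proposition}

\begin{proof}
The map $S\to V$ collapses disjoint chains of $2$-spheres, so $\pi_1(S)\simeq\pi_1(V)$ by van Kampen's theorem. Since $f$ is finite, Theorem \ref{lef} applies to both $(U,B)$ and $(V,R)$. As $f\colon R\to B$ is a homeomorphism and $\pi_1(B)\to\pi_1(U)$ is onto, the map $f_*\colon\pi_1(V)\to\pi_1(U)$ is onto.

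We prove that $f_*$ is injective. Let $\widetilde V\to V$ be the universal cover, with deck group $\Gamma\simeq\pi_1(V)$. The preimage $\widetilde R$ of $R$ is connected, because $R$ is connected and $\pi_1(R)\to\pi_1(V)$ is onto. Let $\tilde g$ be the lift of $g$ which fixes a chosen point of $\widetilde R$. By uniqueness of lifts, $\tilde g$ has order $p$ and fixes all of $\widetilde R$. It commutes with every $\gamma\in\Gamma$, since $\gamma\tilde g$ and $\tilde g\gamma$ are lifts of $g$ which agree on $\widetilde R$.

Thus $\Gamma$ acts properly discontinuously on $U':=\widetilde V/\langle\tilde g\rangle$, with quotient $U$. This action is free. Indeed, suppose that $\gamma v=\tilde g^jv$ for some $v\in\widetilde V$. Then $g^j$ fixes the image of $v$ in $V$, so either $p\mid j$ or $v\in\widetilde R$. In both cases $\gamma v=v$, and so $\gamma=1$. Hence $U'\to U$ is an unramified covering.

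A nontrivial loop $\ell$ in $V$ lifts to a path from some $v$ to $\gamma v$ with $\gamma\neq1$. The image of this path in $U'$ is a lift of $f\circ\ell$, and it is not closed. Therefore $f\circ\ell$ is nontrivial.
\end{proof}

%----------------------------------------------------------------
\section{Hirzebruch arrangements on a Kummer surface}\label{kummer}

Let $\zeta=e^{2\pi i/6}$ and $T=\C/\Z[\zeta]$. Following \cite{Hi84}, we consider the four homomorphisms $T\times T\to T$ given by
$$\ell_1=z,\qquad\ell_2=w,\qquad\ell_3=z-w,\qquad\ell_4=z-\zeta w.$$
Since $\zeta$ and $1-\zeta$ are units of $\Z[\zeta]$, the map $(\ell_i,\ell_j)$ is an automorphism of $T\times T$ whenever $i\neq j$.

Let $X$ be the Kummer surface of $T\times T$, that is, the minimal resolution of $(T\times T)/\pm1$. It is a projective K3 surface, and so it is simply connected \cite[V.16, VIII.8]{BHPV04}. Each $\ell_i$ induces a morphism $\varphi_i\colon X\to T/\pm1\simeq\P^1$.

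\begin{proposition}\label{arr}
Let $n>0$ be even, and let $N=n^2/2$. There are nonsingular curves $A_1,\dots,A_4\subset X$ and a set $P\subset X$ of $2N^2$ points such that $A_i$ is a sum of $N$ fibers of $\varphi_i$, and any two of the $A_i$ meet transversally and exactly in $P$.
\end{proposition}

\begin{proof}
Let $\tau=(\frac{1+\zeta}{2},\frac12)\in T\times T$. The values $\ell_i(\tau)$ are $\frac{1+\zeta}2,\frac12,\frac\zeta2,\frac12$, and each has order exactly $2$. Hence the set
$$M_i=\{t\in T:\ nt=\ell_i(\tau)\},$$
which has $n^2$ elements, is stable under $-1$. It contains no fixed point of $-1$, since $n$ is even. So $-1$ acts freely on the nonsingular curve $\ell_i^{-1}(M_i)$. Because $(\ell_i,\ell_j)$ is an automorphism, any two of these four curves meet transversally, and exactly in the $n^4$ points $y$ with $ny=\tau$.

Let $A_i$ and $P$ be the images in $X$ of these curves and points. The quotient maps by $\pm1$ are \'etale of degree $2$ near $M_i$ and near $\ell_i^{-1}(M_i)$, and the claims follow.
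\end{proof}

%----------------------------------------------------------------
\section{Main construction and density of slopes}\label{density}

Let $Y$ be a nonsingular projective surface. Put $Z:=X\times Y$, and fix a very ample divisor $H$ on $Z$. Let $F_i$ be the pull-back to $Z$ of a fiber of $\varphi_i$. We define the positive integers
$$a:=H^4,\qquad b:=H^3\cdot(F_1+F_2+F_3+F_4),\qquad c:=2H^2\cdot(\{\text{point}\}\times Y).$$

\begin{theorem}\label{constr}
Let $p$ be a prime, and let $\theta=1-1/p$. Let $N=n^2/2$, where $n$ is a positive multiple of $2p$. Let $m>0$ be an integer such that $K_Z+(m+1)H$ is ample. Then there is a nonsingular projective surface $S$ such that:
\begin{enumerate}
\item $\pi_1(S)\simeq\pi_1(Y)$.
\item $S$ is minimal and of general type.
\item With implied constants depending only on $Y$, $H$ and $p$,
\begin{align*}
c_1^2(S)&=pm\Big(am^2+2\theta b\,mN+\big(3-\tfrac4{p^2}\big)cN^2\Big)+O(m^2+mN),\\
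c_2(S)&=pm\big(am^2+\theta b\,mN+cN^2\big)+O(m^2+mN).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with the construction. Take $A_i$ and $P$ from Proposition \ref{arr}. Let $W\subset Z$ be the intersection of general members of $|H|$ and $|mH|$, and let $C\subset W$ be cut out by a general member of $|pH|$. Put
$$D_i:=W\cap(A_i\times Y),\qquad D:=D_1+\dots+D_4,\qquad Q:=W\cap(P\times Y).$$
We apply Bertini's theorem to $Z$, to the $A_i\times Y$, and to $P\times Y$. It shows that $W$, $C$ and the $D_i$ are nonsingular, that $Q$ consists of
$$q:=c\,mN^2$$
reduced points, and that $C$ misses $Q$ and is transversal to each $D_i$. For $i\neq j$ we have $D_i\cap D_j=Q$ as schemes, so $D_i$ and $D_j$ are transversal. Each $D_i\sim NF_i|_W$ is a sum of nonsingular fibers of a morphism to $\P^1$, so its components have self-intersection $0$. In particular,
\begin{equation}\label{D}
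D^2=12q\qquad\text{and}\qquad e(D_i)=-K_W\cdot D_i.
\end{equation}
By Theorem \ref{lef} applied twice, $W$ is connected and $\pi_1(W)\simeq\pi_1(Z)\simeq\pi_1(Y)$. By adjunction, $K_W=(K_Z+(m+1)H)|_W$ is ample.

Let $\sigma\colon U\to W$ be the blow-up of $Q$, with exceptional divisor $E$. The strict transforms $D_i'=\sigma^*D_i-E$ are pairwise disjoint. Hence
$$B:=\sigma^*C+D_1'+D_2'+D_3'+D_4'$$
is a simple normal crossing curve with $C\cdot D$ nodes. The classes of $C$ and of the $D_i$ are divisible by $p$, since $p\mid N$. Therefore so is the class of
\begin{multline*}
\sigma^*C+D_1'+D_2'+(p-1)(D_3'+D_4')\\
=\sigma^*\big(C+D_1+D_2+(p-1)(D_3+D_4)\big)-2pE.
\end{multline*}
We let $S$ be the resolved cover of $U$ defined by this divisor.

\medskip
We prove (1). Since $C$ is ample and $-E$ is $\sigma$-ample, the divisor
$$t\,\sigma^*C+\sum D_i'=\sigma^*(tC+D)-4E$$
is ample for $t\gg0$. Its support is $B$, so Proposition \ref{pi} gives $\pi_1(S)\simeq\pi_1(U)\simeq\pi_1(W)\simeq\pi_1(Y)$.

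\medskip
We prove (2). The morphism $h\colon S\to W$ is \'etale over $W\setminus(C\cup D)$. So $K_S=h^*K_W+\Delta$, where $\Delta$ is effective and supported on $h^{-1}(C\cup D)$. As $h^*K_W$ is big and nef, $S$ is of general type, and a $(-1)$-curve would have to be a component of $h^{-1}(C\cup D)$. These components are of three kinds.
\begin{itemize}
\item Curves of the minimal resolution. They have self-intersection at most $-2$.
\item Curves which dominate a component of $C$ or $D$. Such a component has nonnegative self-intersection and $K_W$ is ample, so it has genus at least $2$, and so does any curve dominating it.
\item Preimages of the components of $E$. They are covers of $\P^1$ of degree $p$, totally branched at four points, so they have genus $p-1\geq1$.
\end{itemize}
None of them is a $(-1)$-curve, and so $S$ is minimal.

\medskip
We prove (3). We write $\approx$ for equality up to $O(m^2+mN)$. The surface $W$ has class $mH^2$ in $Z$, and its total Chern class is the restriction of $c(T_Z)(1+H)^{-1}(1+mH)^{-1}$. Hence
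$$K_W^2\approx c_2(W)\approx am^3,\qquad K_W\cdot D\approx b\,m^2N,$$
while
$$C^2\approx C\cdot K_W\approx C\cdot D\approx0.$$
In particular, the number of nodes of $B$ is negligible in Lemma \ref{chern}. We have
$$K_U+\theta B=\sigma^*(K_W+\theta D+\theta C)-(4\theta-1)E,$$
and $c_2(U)=c_2(W)+q$. By \eqref{D} and adjunction on $C$,
$$e(B)=\sum e(D_i)+e(C)-C\cdot D\approx-K_W\cdot D.$$
So Lemma \ref{chern} and \eqref{D} give
\begin{align*}
c_1^2(S)/p&\approx K_W^2+2\theta\,K_W\cdot D+\big(12\theta^2-(4\theta-1)^2\big)q,\\
c_2(S)/p&\approx c_2(W)+\theta\,K_W\cdot D+q.
\end{align*}
Since $12\theta^2-(4\theta-1)^2=3-4(1-\theta)^2=3-4/p^2$, these are the formulas in (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to approximate a given $r$ with $1<r<3$. Fix a prime $p$ with $3-4/p^2>r$. The function
$$\lambda(x):=\frac{a+2\theta bx+(3-4/p^2)\,cx^2}{a+\theta bx+cx^2}$$
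is continuous on $[0,\infty)$, with $\lambda(0)=1$ and $\lim_{x\to\infty}\lambda(x)=3-4/p^2$. So, given $\varepsilon>0$, there are positive integers $\alpha,\beta$ with $|\lambda(\alpha/\beta)-r|<\varepsilon$. For $k\gg0$ we apply Theorem \ref{constr} with
$$n=2p\alpha k\qquad\text{and}\qquad m=2p^2\alpha\beta k^2,$$
so that $N/m=\alpha/\beta$. The resulting surfaces are minimal, of general type, and have fundamental group $\pi_1(Y)$. By part (3), their slopes tend to $\lambda(\alpha/\beta)$ as $k\to\infty$.
\end{proof}

The extension due to Falla Luza follows from the same tools. Moving slopes by means of double covers is a familiar device; see for example \cite{V17}.

\begin{corollary}[\cite{F26}]
Theorem \ref{main} holds with $[1/2,3]$ in place of $[1,3]$.
\end{corollary}

\begin{proof}
Fix a rational number $y>0$, and take $m\gg0$ such that $t=ym$ is an integer. Let $W$ be as above, and let $L=tH|_W$. Let $S$ be the double cover of $W$ defined by a nonsingular curve in $|2L|$. Then $\pi_1(S)\simeq\pi_1(Y)$ by Proposition \ref{pi}, and $K_S$ is the pull-back of the ample class $K_W+L$. As $m\to\infty$,
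$$\frac{c_1^2(S)}{c_2(S)}=\frac{(K_W+L)^2}{c_2(W)+L\cdot(K_W+2L)}\longrightarrow\frac{(1+y)^2}{1+y+2y^2}.$$
This continuous function of $y$ equals $1$ at $0$ and tends to $1/2$ at infinity, which gives density in $[1/2,1]$.
\end{proof}

The bound $1/2$ cannot be lowered when $Y$ is an abelian surface. Indeed, let $S$ be minimal of general type with $\pi_1(S)\simeq\Z^4$. If its Albanese image were a curve, then $S$ would fiber over a curve of genus $2$, and $\Z^4$ would have a nonabelian quotient. So $S$ has maximal Albanese dimension. For such surfaces Pardini \cite{Par05} proved the Severi inequality $K_S^2\geq4\chi(\mathcal O_S)$, which by Noether's formula reads $c_1^2(S)/c_2(S)\geq1/2$.

Finally, the surfaces of Theorem \ref{constr} contain $(-2)$-curves, for instance over $C\cap D_1$. So they do not address the conjectures in \cite{TU23} on surfaces with ample canonical class and on Brody hyperbolic surfaces.

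%----------------------------------------------------------------
\begin{thebibliography}{BHPV04}

\bibitem[A68]{A68}
M. A. Armstrong,
\emph{The fundamental group of the orbit space of a discontinuous group},
Proc. Cambridge Philos. Soc. 64 (1968), 299--301.

\bibitem[BHPV04]{BHPV04}
W. P. Barth, K. Hulek, C. A. M. Peters, A. Van de Ven,
\emph{Compact complex surfaces},
second edition, Springer-Verlag, Berlin, 2004.

\bibitem[Cat00]{Cat00}
F. Catanese,
\emph{Fibred surfaces, varieties isogenous to a product and related moduli spaces},
Amer. J. Math. 122 (2000), 1--44.

\bibitem[CM02]{CM02}
M. de Cataldo, L. Migliorini,
\emph{The hard Lefschetz theorem and the topology of semismall maps},
Ann. Sci. \'Ecole Norm. Sup. (4) 35 (2002), 759--772.

\bibitem[Co81]{Co81}
M. Cornalba,
\emph{Una osservazione sulla topologia dei rivestimenti ciclici di variet\`a algebriche},
Boll. Un. Mat. Ital. A (5) 18 (1981), 323--328.

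\bibitem[EV92]{EV92}
H. Esnault, E. Viehweg,
\emph{Lectures on vanishing theorems},
DMV Seminar 20, Birkh\"auser, Basel, 1992.

\bibitem[F26]{F26}
M. Falla Luza,
\emph{The geography of Chern slopes with prescribed fundamental group},
arXiv:2608.25306 (2026).

\bibitem[GM88]{GM88}
M. Goresky, R. MacPherson,
\emph{Stratified Morse theory},
Springer-Verlag, Berlin, 1988.

\bibitem[Hi84]{Hi84}
F. Hirzebruch,
\emph{Chern numbers of algebraic surfaces: an example},
Math. Ann. 266 (1984), 351--356.

\bibitem[KK14]{KK14}
V. Kharlamov, Vik. S. Kulikov,
\emph{On numerically pluricanonical cyclic coverings},
Izv. Math. 78 (2014), 986--1005; arXiv:1308.0516.

\bibitem[M63]{M63}
J. Milnor,
\emph{Morse theory},
Annals of Mathematics Studies 51, Princeton University Press, 1963.

\bibitem[Par05]{Par05}
R. Pardini,
\emph{The Severi inequality $K^2\geq4\chi$ for surfaces of maximal Albanese dimension},
Invent. Math. 159 (2005), 669--672.

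\bibitem[PT95]{PT95}
R. Pardini, F. Tovena,
\emph{On the fundamental group of an abelian cover},
Internat. J. Math. 6 (1995), 767--789.

\bibitem[P81]{P81}
U. Persson,
\emph{Chern invariants of surfaces of general type},
Compositio Math. 43 (1981), 3--58.

\bibitem[RU15]{RU15}
X. Roulleau, G. Urz\'ua,
\emph{Chern slopes of simply connected complex surfaces of general type are dense in $[2,3]$},
Ann. of Math. (2) 182 (2015), 287--306.

\bibitem[S58]{S58}
J.-P. Serre,
\emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$},
Symposium Internacional de Topolog\'ia Algebraica, UNAM, 1958, 24--53.

\bibitem[TU23]{TU23}
S. Troncoso, G. Urz\'ua,
\emph{Savage surfaces},
J. Eur. Math. Soc. 25 (2023), 4205--4219; arXiv:1912.07378.

\bibitem[V17]{V17}
S. Vidussi,
\emph{The slope of surfaces with Albanese dimension one},
arXiv:1706.02396 (2017).

\end{thebibliography}
\end{document}
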